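\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Sing}{\operatorname{Sing}}
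\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Extension of vector bundles]{Vector bundles of large rank extend
across divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By means of elementary transformations of monads, I prove that a vector
bundle of rank at least $n$ on the complement of a divisor in a smooth
quasiprojective $n$-fold extends to a vector bundle on the whole variety.
Likewise, in a smooth projective family of $d$-folds over a discrete valuation
ring, every vector bundle of rank $r>d$ on the generic fiber has a locally
free limit. Both bounds are sharp.
\end{abstract}

\maketitle

\section*{Introduction}

A coherent sheaf on an open subset $U$ of a noetherian scheme $X$ always
extends to $X$. Serre \cite{Serre 1966} observed that vector bundles behave
differently: on punctured affine $3$-space there are bundles that do not
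extend, and adding free summands does not help. The reason is that across a
subset of codimension at least two, the reflexive extension is the only
candidate.

Suppose instead that $U$ is the complement of a divisor $D$. Then a vector
bundle $\shE$ on $U$ has infinitely many reflexive extensions, and the
\emph{extension problem} asks whether one of them is locally free. A basic case
is that of a family over a discrete valuation ring, with $D$ the closed fiber.
There the question is whether the stack of vector bundles satisfies the
existence part of the valuative criterion for properness. Langton
\cite{Langton 1975} proved that semistable bundles have semistable
torsion-free limits, but these limits are often singular.

The following positive answers are classical:
\begin{enumerate}
\item
If $X$ is regular, and $\shE$ has rank one or $\dim(X)\leq 2$, each reflexive
extension is locally free.
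\item
On smooth complex varieties, bundles with a regular integrable connection
extend across normal crossing divisors (Deligne \cite{Deligne 1970}).
\item
If $X$ is regular and affine, bundles of rank $>\dim(X)$ extend, by the
splitting and cancellation theorems of Serre and Bass (see \cite{Bass 1964}).
\item
Each bundle extends to some blowing-up of $X$, which depends on the bundle
(Raynaud and Gruson \cite{Raynaud; Gruson 1971}).
\item
A bundle extends as a perfect complex if and only if its class in $K_0$
extends (Thomason and Trobaugh \cite{Thomason; Trobaugh 1990}).
\end{enumerate}

\noindent
As far as I know, the problem has remained open for projective varieties of
dimension at least three. We shall see that the answer depends only on the
rank.

\begin{maintheorem}
Let $X$ be a regular quasiprojective variety over a field, and $D\subset X$ an
effective divisor. Then each vector bundle of rank $r\geq\dim(X)$ on $X-D$
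extends to a vector bundle on $X$.
\end{maintheorem}

No condition is imposed on the singularities or the positivity of $D$, and the
field may be finite. For singular $X$ and a Cartier divisor $D$, we shall
prove that the class in $K_0$ is the only obstruction in these ranks. So the
theorem of Thomason and Trobaugh holds, in this situation, for vector bundles
themselves. The proof also works in mixed characteristic, and it decides the
question about limits:

\begin{maintheorem}
Fix integers $r,d\geq 1$. The following are equivalent:
\begin{enumerate}
\item
For each smooth projective scheme $X$ of relative dimension $d$ over a
discrete valuation ring, all vector bundles of rank $r$ on the generic fiber
extend to vector bundles on $X$.
\item
We have $r=1$ or $r>d$.
\end{enumerate}
\end{maintheorem}

The positive half holds over Dedekind rings as well. For example, each vector
bundle of rank $r>d$ on $\PP^d_\QQ$ comes from a vector bundle on
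$\PP^d_\ZZ$.

The method is to extend $\shE$ as a possibly degenerate monad in the sense of
Horrocks \cite{Horrocks 1964}, and to improve the monad by elementary
transformations \cite{Maruyama 1982} along high multiples of $D$.
Transformations of rank one suffice to remove any given generic point of the
singular locus; this is a version for lattices of the usual proof of
cancellation. Since they have rank one, they can be globalized without
creating new singular points. Two ideas in this plan come from work on Brauer
groups. Schr\"oer \cite{Schroeer 2001} globalized elementary transformations
prescribed on an infinitesimal neighborhood, and Gabber's theorem as proved by
de Jong \cite{de Jong} shrinks a singular locus by general sections of highly
twisted sheaves.

The article is divided as follows. Section 1 introduces monads and their
transformations. Section 2 provides the general position arguments. The
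extension theorem is proved in Section 3. In Section 4 we apply it to
degenerations, and give counterexamples in all the remaining ranks.

\section{Elementary transformations of monads}
\label{monads}

Throughout this section, $X$ is a noetherian scheme with an ample invertible
sheaf, $D\subset X$ is an effective Cartier divisor, and $\shE$ is a vector
bundle of constant rank $r$ on $U=X-D$. We write $h$ for the canonical section
of $\O_X(D)$. Given a map $a$ of vector bundles and a point $x\in X$, the
induced map of $\kappa(x)$-vector spaces is denoted by $a(x)$.

By a \emph{monad} we mean any complex of vector bundles
$$
P:\quad P^{-1}\stackrel{a}{\longrightarrow}P^0
\stackrel{b}{\longrightarrow}P^1.
$$
Its degeneracy at a point $x\in X$ is measured by
$$
\alpha_x(P)=\dim\ker a(x)\quad\text{and}\quad\beta_x(P)=\dim\coker b(x).
$$
The points where one of these numbers is nonzero form a closed subset
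$\Sing(P)$. On its complement, the sheaf $\shH=\ker(b)/\im(a)$ is locally
free, and its formation commutes with base change.

\begin{definition}
A \emph{model} for $\shE$ is a monad $P$ on $X$ with $\Sing(P)\subset D$ and
$\shH|_U\simeq\shE$.
\end{definition}

Since $U$ is dense, the alternating sum of the ranks in a model equals $r$
everywhere. Our aim is to find a model without singular points. The existence
of some model is a question of $K$-theory:

\begin{proposition}
\label{existence}
The bundle $\shE$ has a model if and only if its class lies in the image of
$K_0(X)\to K_0(U)$. This holds if $X$ is regular at all points of $D$.
\end{proposition}

\proof
The condition is clearly necessary. If it holds, $\shE$ is isomorphic in the
derived category to the restriction of a perfect complex $P$ on $X$, by
\cite{Thomason; Trobaugh 1990} Proposition 5.2.2. If $X$ is regular along $D$,
any coherent extension of $\shE$ is such a complex. As $X$ has an ample
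invertible sheaf, we may assume that $P$ is a bounded complex of vector
bundles (loc.\ cit., Proposition 2.3.1). It remains to shorten it.

Suppose that $P$ begins with $\partial:P^{-j}\to P^{1-j}$ for some $j\geq 2$.
For $x\in U$, the complex $P\otimes\kappa(x)$ has cohomology only in degree
zero, so $\partial(x)$ is injective. Hence the cokernel of $\partial^\vee$ is
annihilated by the ideal of $mD$ for some $m\geq 1$. Consider the coherent
sheaf
$$
\shS=\{(\lambda,u)\in (P^{1-j})^\vee\oplus(P^{-j})^\vee(-mD)\mid
\lambda\partial=h^mu\}.
$$
By the choice of $m$, it surjects onto the second summand. Choose a vector
bundle $\shW$ and a surjection $\shW^\vee\to\shS$. This gives maps
$\lambda:P^{1-j}\to\shW$ and $u:P^{-j}\to\shW(-mD)$ with
$\lambda\partial=h^mu$, such that $u$ is the inclusion of a subbundle. Now
form the complex
$$
P^{-j}\xrightarrow{\left(\begin{smallmatrix}\partial\\u\end{smallmatrix}\right)}
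P^{1-j}\oplus\shW(-mD)
\xrightarrow{\left(\begin{smallmatrix}\partial&0\\ \lambda&-h^m\end{smallmatrix}\right)}
P^{2-j}\oplus\shW\xrightarrow{(\partial,\,0)}P^{3-j}\longrightarrow\cdots
$$
It projects onto $P$, and the kernel $\shW(-mD)\to\shW$ is acyclic on $U$. Its
first differential is the inclusion of a subbundle, so we may replace the first
two terms by the cokernel. The result begins in degree $1-j$, and has the same
terms as $P$ in positive degrees.

Repeating this, we remove all terms of degree $\leq -2$. The same procedure,
applied to the dual complex, then removes all terms of degree $\geq 2$.
\qed

\medskip
Next we define two operations on a model $P$. Fix an integer $m\geq 1$ and an
invertible sheaf $\shL$. A \emph{lower datum} of order $m$ is a pair
$$
\lambda:P^0\to\shL,\qquad u:P^{-1}\to\shL(-mD)\qquad\text{with}\qquad
\lambda a=h^mu.
$$
Its \emph{elementary transform} is the monad
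$$
P^{-1}\xrightarrow{\left(\begin{smallmatrix}a\\u\end{smallmatrix}\right)}
P^0\oplus\shL(-mD)
\xrightarrow{\left(\begin{smallmatrix}b&0\\ \lambda&-h^m\end{smallmatrix}\right)}
P^1\oplus\shL.
$$
Dually, an \emph{upper datum} of order $m$ is a pair
$$
\ell:\shL^\vee\to P^0,\qquad v:\shL^\vee(mD)\to P^1\qquad\text{with}\qquad
b\ell=vh^m,
$$
and its elementary transform is
$$
P^{-1}\oplus\shL^\vee
\xrightarrow{\left(\begin{smallmatrix}a&\ell\\0&-h^m\end{smallmatrix}\right)}
P^0\oplus\shL^\vee(mD)\xrightarrow{(b,\,v)}P^1.
$$
If $P$ consists of a single vector bundle and $\lambda$ is surjective along
$D$, the lower transform has cohomology $\ker(P^0\to\shL|_{mD})$. This is the
classical construction.

\begin{lemma}
\label{effect}
The elementary transform $P'$ is again a model for $\shE$. For $x\in D$, write
$\alpha,\beta$ and $\alpha',\beta'$ for the invariants of $P$ and $P'$ at $x$.
\begin{enumerate}
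\item
For a lower datum, $\alpha'=\alpha-1$ if $u(x)$ is nonzero on $\ker a(x)$, and
$\alpha'=\alpha$ otherwise. Moreover, $\beta'=\beta$ if $\lambda(x)$ is
nonzero on $\ker b(x)$, and $\beta'=\beta+1$ otherwise.
\item
For an upper datum, $\beta'=\beta-1$ if $v(x)\notin\im b(x)$, and
$\beta'=\beta$ otherwise. Moreover, $\alpha'=\alpha$ if
$\ell(x)\notin\im a(x)$, and $\alpha'=\alpha+1$ otherwise.
\end{enumerate}
\end{lemma}

\proof
By duality, it suffices to treat lower data. The projection $P'\to P$ is
surjective, and its kernel $\shL(-mD)\to\shL$ is acyclic on $U$. So $P'$ is a
model. At $x\in D$ we have $h(x)=0$. Hence $\alpha'$ is the dimension of
$\ker a(x)\cap\ker u(x)$, and $\beta'$ is the dimension of the cokernel of
$(b(x),\lambda(x))$. The formulas follow.
\qed

\medskip
For fixed $m$, the data are the global sections of $\shS\otimes\shL$, where
$\shS$ is one of the coherent sheaves
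\begin{align*}
\shS^-_m&=\{(\lambda,u)\in(P^0)^\vee\oplus(P^{-1})^\vee(-mD)\mid
\lambda a=h^mu\},\\
\shS^+_m&=\{(\ell,v)\in P^0\oplus P^1(-mD)\mid b\ell=h^mv\}.
\end{align*}
Give $V=D-\Sing(P)$ the reduced structure. On $V$ we have $\lambda a=0$ and
$b\ell=0$, so taking the classes of $\lambda$ and $\ell$ defines maps
\begin{equation}
\label{evaluation}
\shS^-_m|_V\longrightarrow\shH^\vee|_V\qquad\text{and}\qquad
\shS^+_m|_V\longrightarrow\shH|_V.
\end{equation}
They are surjective. Indeed, near a point of $V$ the monad is the direct sum of
$\shH$ and a split exact complex, and data with $u=0$ or $v=0$ already suffice.
Lemma \ref{effect} now gives:

\begin{lemma}
\label{harmless}
If the image of a datum under \textup{(\ref{evaluation})} has no zero on $V$,
then $\Sing(P')\subset\Sing(P)$. \qed
\end{lemma}

\section{Sections without zeros}

We need two forms of the principle that a vector bundle whose rank exceeds the
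dimension has a section without zeros. The first is a variant of the basic
element theorem of Eisenbud and Evans \cite{Eisenbud; Evans 1973}. I include
their argument, because we shall apply it to a punctured spectrum.

\begin{lemma}
\label{basic}
Let $R$ be a noetherian ring, and $T\subset\Spec(R)$ an open subset with
$\dim(T)<r$. Let $\shG$ be a vector bundle of rank $r$ on $T$, generated by
sections $t_1,\ldots,t_q$, and let $t_0$ be another section. Then
$t_0+\sum_{i\geq 1} c_it_i$ has no zero on $T$ for suitable $c_i\in R$.
\end{lemma}

\proof
For $\p\in T$, let $d(\p)$ be the dimension of its closure in $T$. Call a
sequence $t_0,\ldots,t_j$ \emph{good} if its span at each $\p\in T$ has
dimension at least $\min(j+1,d(\p)+1)$. The given sequence is good, and a good
sequence with $j=0$ is a section without zeros. So it suffices to show that for
a good sequence with $j\geq 1$, there are $c_i\in R$ such that the sections
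$t_i+c_it_j$, $0\leq i<j$, form a good sequence.

Let $\Sigma\subset T$ be the set of all $\p$ with $d(\p)<j$ at which the span
has dimension exactly $d(\p)+1$. At each proper generization of such a point,
the span is larger. So $\p$ is a generic point of the closed set where the span
has dimension $\leq d(\p)+1$, and $\Sigma$ is finite. Outside $\Sigma$, any
choice of the $c_i$ will do, because the dimension of the span drops by at most
one.

Enumerate $\Sigma$ so that no prime contains an earlier one, and treat the
primes in turn. If $t_j(\p)$ lies in the span of the current first $j$
sections, do nothing. Otherwise these $j$ vectors are linearly dependent, so
one of them lies in the span of the others. Add $ct_j$ to this section, where
$c$ belongs to all earlier primes but not to $\p$. In the end, omitting $t_j$
does not change the span at any point of $\Sigma$.
\qed

\medskip
The second form is projective. Over finite fields, the proof is an instance of
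Poonen's closed point sieve \cite{Poonen 2004}.

\begin{lemma}
\label{sieve}
Let $k$ be a field, and $V\subset\PP^n_k$ a locally closed subscheme with
$\dim(V)<r$. Let $\shG$ be a vector bundle of rank $r$ on $V$, generated by
sections $t_1,\ldots,t_q$. Let $t_0$ be another section, and $g$ a form of
degree $c\geq 1$. Then for all $j\gg 0$ there are forms $f_1,\ldots,f_q$ of
degree $e=jc$ such that
$$
s=g^jt_0+f_1t_1+\ldots+f_qt_q\in\Gamma(V,\shG(e))
$$
has no zero.
\end{lemma}

\proof
For each geometric point $x$ of $V$, the condition $s(x)=0$ defines an affine
subspace of codimension $r$ in the space of all $(f_1,\ldots,f_q)$. Since
$\dim(V)<r$, the union of these subspaces is not dense. This settles the case
that $k$ is infinite.

Now suppose that $k$ has $Q$ elements, and choose the $f_i$ independently and
uniformly at random. Let $Y$ be an integral subscheme of a standard affine
chart of $\PP^n_k$. As $e$ grows, the space of restrictions to $Y$ of
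polynomials of degree $\leq e$ increases strictly, until it fills the
coordinate ring of the closure of $Y$. Consequently:
\begin{itemize}
\item[$(*)$]
If $Y$ is a closed point of degree $\leq e$, this space is the whole residue
field. In all other cases, its dimension is greater than $e$.
\end{itemize}
In particular, a closed point $x\in V$ of degree $\leq e$ is a zero of $s$ with
probability $Q^{-r\deg(x)}$. The number of closed points of degree $\delta$ is
$O(Q^{(r-1)\delta})$. Hence $\sum_xQ^{-r\deg(x)}$ converges, and
$\Pi=\prod_x(1-Q^{-r\deg(x)})$ is positive. Choose $\delta_0$ so that the
points of degree $>\delta_0$ contribute less than $\Pi/2$ to the sum. For
$e\gg 0$, the values of $s$ at the finitely many points of degree
$\leq\delta_0$ are independent. So with probability at least $\Pi/2$, the
section $s$ vanishes at no closed point of degree $\leq e$.

It remains to see that the probability of a zero of degree $>e$ tends to zero.
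This can be checked on the members of a finite open covering. So we may assume
that $V$ lies in a standard affine chart, that $t_1,\ldots,t_r$ is a basis of
$\shG$, and that the coordinates of the other $t_i$ are quotients of
polynomials by a common denominator without zeros on $V$. Fix
$f_{r+1},\ldots,f_q$. Then $s=0$ becomes a system of equations
$f_i=\varphi_i$, $1\leq i\leq r$, where the $\varphi_i$ are fixed regular
functions. After clearing the denominator, each equation has degree at most
$e+O(1)$.

Let $V_i\subset V$ be the set where the first $i$ equations hold. By B\'ezout's
inequality (\cite{Fulton 1998} Example 12.3.1), it has $O(e^i)$ irreducible
components. Call a component \emph{large} if it is not a closed point of degree
$\leq e$. Choose $f_1,\ldots,f_r$ one after the other. By $(*)$, the $i$-th
equation holds on a given large component of $V_{i-1}$ with probability at most
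$Q^{-e}$. So with probability $1-O(e^rQ^{-e})$ this never happens. In that
case, the large components of $V_i$ have dimension $\leq\dim(V)-i$, and $V_r$
has none.
\qed

\medskip
We return to the situation of Section \ref{monads}, and make the following
additional assumptions: $X$ is a locally closed subscheme of $\PP^n_A$ for some
noetherian ring $A$, the image of $D$ in $\Spec(A)$ is a finite set of closed
points, and $r>\dim(D)$. Then any local datum at a singular point can be
approximated by a global datum that does no damage elsewhere.

\begin{proposition}
\label{approximation}
Let $P$ be a model, $\eta\in\Sing(P)$ a point, and $\shS$ one of the sheaves
$\shS^\pm_m$. Let $\sigma\in\shS_\eta$ and $N\geq 1$. Then there are an
invertible sheaf $\shL$, a trivialization of $\shL_\eta$, and a datum
$s\in\Gamma(X,\shS\otimes\shL)$ with
$$
s_\eta\equiv\sigma\mod\m_\eta^N\shS_\eta,
$$
whose elementary transform satisfies $\Sing(P')\subset\Sing(P)$.
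\end{proposition}

\proof
Choose a form $g$ of degree $c\geq 1$ such that $\eta\in X_g$ and $\sigma$ is
defined on $X_g$. Let $\shJ\subset\O_X$ be the ideal of the closure of $\eta$.
For $i\gg 0$, the section $g^i\sigma$ extends to a global section $t_0$ of
$\shS(ic)$, and the subsheaf $\shJ^N\shS(ic)$ is generated by global sections
$t_1,\ldots,t_q$.

The closure of $\eta$ is disjoint from $V=D-\Sing(P)$. So the images of
$t_1,\ldots,t_q$ under (\ref{evaluation}) generate the target, twisted by
$\O(ic)$, which is a vector bundle of rank $r$ on $V$. The scheme $V$ is a
disjoint union of locally closed subschemes of finitely many closed fibers of
$\PP^n_A$. Apply Lemma \ref{sieve} to each of them, with the same exponent $j$,
and lift the resulting forms to $A$ by the Chinese Remainder Theorem. We obtain
a section
$$
s=g^jt_0+f_1t_1+\ldots+f_qt_q
$$
of $\shS\otimes\shL$, with $\shL=\O_X((i+j)c)$, that satisfies the hypothesis
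of Lemma \ref{harmless}. If we trivialize $\shL_\eta$ by $g^{i+j}$, it has the
required germ.
\qed

\section{Removal of singular points}

We are now ready to prove the extension theorem in its general form. For $A$ a
field, it contains the first theorem of the introduction.

\begin{theorem}
\label{main}
Let $X$ be a quasiprojective scheme over a noetherian ring $A$, and
$D\subset X$ an effective Cartier divisor lying over finitely many closed
points of $\Spec(A)$. Let $\shE$ be a vector bundle of rank $r>\dim(D)$ on
$U=X-D$. Then $\shE$ extends to a vector bundle on $X$ if and only if its class
lies in the image of $K_0(X)\to K_0(U)$. In particular, it extends if $X$ is
regular at all points of $D$.
\end{theorem}

\proof
Only the sufficiency needs proof. By Proposition \ref{existence}, models for
$\shE$ exist. Since $X$ is noetherian, there is a closed subset $Z\subset D$
that is minimal among their singular loci. We have to show that $Z$ is empty.

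Suppose it is not, and let $\eta\in Z$ be a generic point. Among all models
with singular locus $Z$, choose one for which the pair
$$
(\beta,\alpha)=(\beta_\eta(P),\alpha_\eta(P))
$$
is lexicographically minimal. By the minimality of $Z$, each transform provided
by Proposition \ref{approximation} again has singular locus $Z$.

Let $R=\O_{X,\eta}$, with maximal ideal $\m$. We work with stalks at $\eta$,
and trivialize $\O_X(D)$ there, so that $h$ becomes an element of $\m$. The
punctured spectrum $T$ of $R$ is disjoint from $Z$, and
$$
\dim(T)=\dim(R)-1=\dim(R/hR)\leq\dim(D)<r.
$$

\medskip
\emph{Step 1: We have $\beta=0$.}
Otherwise, choose $v\in P^1_\eta$ with $v(\eta)\notin\im b(\eta)$. The cokernel
of $b$ is supported on $D$, so $h^mv=b\ell$ for some $m\geq 1$ and
$\ell\in P^0_\eta$. Apply Proposition \ref{approximation} to the upper datum
$(\ell,v)$, with $N=1$. By Lemma \ref{effect}, the transform has
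$\beta'=\beta-1$, contrary to the choice of $P$.

Since $\eta$ is singular, it follows that $\alpha>0$. We shall lower $\alpha$
by two transformations. The first one leaves both invariants unchanged, but
makes one row of the matrix $a$ divisible by a high power of $h$.

\medskip
\emph{Step 2: An upper transformation.}
As $b_\eta$ is surjective, $K=\ker(b_\eta)$ is a direct summand of $P^0_\eta$,
with $K/\m K=\ker b(\eta)$. The subspace $\im a(\eta)$ has codimension
$r+\alpha>0$ in it. Choose $t_0\in K$ with $t_0(\eta)\notin\im a(\eta)$. Any
generators of $\m K$ generate the rank $r$ bundle $\shH$ on $T$. So Lemma
\ref{basic} yields an element $\ell_0\in t_0+\m K$ whose class in $\shH$ has no
zero on $T$. In other words, the map
$$
(a,\ell_0):P^{-1}_\eta\oplus R\longrightarrow P^0_\eta
$$
is injective at each point of $T$. Therefore its ideal of maximal minors
contains $\m^m$ for some $m\geq 1$.

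Regard $(\ell_0,0)$ as an upper datum of order $m+1$, and apply Proposition
\ref{approximation} with $N=m+1$. Let $(\ell,v)$ be the germ of the resulting
global datum, and $P'$ its transform. At $\eta$, the differentials of $P'$ are
$$
a'(e,z)=(ae+\ell z,\,-h^{m+1}z)\qquad\text{and}\qquad b'(p,y)=bp+vy,
$$
where $e\in P^{-1}_\eta$, $p\in P^0_\eta$ and $y,z\in R$. We have $v(\eta)=0$
and $\ell(\eta)=t_0(\eta)\notin\im a(\eta)$. By Lemma \ref{effect}, the model
$P'$ still has the invariants $(0,\alpha)$ at $\eta$.

Let $I\subset R$ be the ideal of maximal minors of $(a,\ell)$. These minors are
congruent modulo $\m^{m+1}$ to those of $(a,\ell_0)$, so
$\m^m\subset I+\m^{m+1}$. By Nakayama's Lemma, $\m^m\subset I$. In particular,
$h^m\in I$.

\medskip
\emph{Step 3: A lower transformation.}
Choose a linear form $u_0:P^{-1}_\eta\oplus R\to R$ such that $u_0(\eta)$ is
nonzero on $\ker a'(\eta)$. By Cramer's rule, $I$ annihilates the cokernel of
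the transpose of $(a,\ell)$. Hence there is a linear form
$\lambda_0:P^0_\eta\to R$ with
$$
\lambda_0(ae+\ell z)=h^mu_0(e,z).
$$
Define
$$
\lambda(p,y)=\lambda_0(p)+y\qquad\text{and}\qquad u(e,z)=u_0(e,z)-hz.
$$
Then $\lambda a'=h^mu$, so $(\lambda,u)$ is the germ of a lower datum of order
$m$ for $P'$. The form $u(\eta)=u_0(\eta)$ is nonzero on $\ker a'(\eta)$.
Since $v(\eta)=0$, the vector $(0,1)$ lies in $\ker b'(\eta)$, and
$\lambda(\eta)$ takes the value $1$ on it.

Apply Proposition \ref{approximation} to $P'$ and $(\lambda,u)$, with $N=1$. By
Lemma \ref{effect}, we get a model with singular locus $Z$ and invariants
$(0,\alpha-1)$ at $\eta$. This contradicts the choice of $P$. So $Z$ is empty,
and the cohomology of a model without singular points is the desired
extension.
\qed

\begin{remark}
If $X$ is regular along $D$, it follows that for a nonzero bundle $\shE$ of any
constant rank, both $\shE^{\oplus N}$ and $\shE\oplus\O_U^{\oplus N}$ extend as
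soon as $N>\dim(D)$.
\end{remark}

\begin{remark}
The boundary has to be a divisor. Let $X$ be a smooth quasiprojective variety
of dimension $\geq 3$, and $x\in X-U$ a closed point near which $X-U$ has
codimension $\geq 2$. Choose generators for the twisted ideal sheaf
$\mathcal{I}_x(e)$, with $e\gg 0$, and let $\shF$ be the cokernel of the
corresponding map $\O_X\to\O_X(e)^{\oplus N}$. This sheaf is reflexive, and it
is locally free precisely outside $x$. Any locally free extension of $\shF|_U$
would agree with $\shF$ near $x$. So there are bundles of arbitrarily large
rank on $U$ that do not extend.
\end{remark}

\section{Limits of vector bundles}

We now specialize to the case that $D$ consists of fibers.

\begin{theorem}
\label{limits}
Let $A$ be a Dedekind ring with field of fractions $F$, and $X$ a regular, flat
and quasiprojective $A$-scheme whose fibers have dimension $\leq d$. Then each
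vector bundle of rank $r>d$ on $X_F$ extends to a vector bundle on $X$.
\end{theorem}

\proof
The bundle spreads out to $X\otimes A[1/f]$ for some nonzero $f\in A$. By
flatness, $f=0$ defines an effective Cartier divisor on $X$. It lies over
finitely many closed points and has dimension $\leq d$, so Theorem \ref{main}
applies.
\qed

\medskip
Thus the stack of vector bundles of rank $r>d$ on a smooth projective $d$-fold
satisfies the existence part of the valuative criterion, and no extension of
the discrete valuation ring is needed. This is compatible with the fact that
moduli spaces of stable bundles are usually not proper. If a family has a
stable limit that is not locally free, then by \cite{Langton 1975} its locally
free limits are all unstable.

Another instance concerns exceptional divisors. For the blowing-up of a smooth
point, Chen and Sun \cite{Chen; Sun 2020} used elementary transformations to
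single out optimal reflexive extensions. In large rank, there are locally free
ones as well:

\begin{corollary}
Let $A$ be a noetherian local domain of dimension $n$, with punctured spectrum
$T$. Let $Y\to\Spec(A)$ be a projective resolution of singularities that is an
isomorphism over $T$, and whose closed fiber is the support of a divisor. Then
each vector bundle of rank $r\geq n$ on $T$ extends to a vector bundle on $Y$.
\end{corollary}

\proof
The closed fiber has dimension at most $n-1$, so this is a special case of
Theorem \ref{main}.
\qed

\medskip
It remains to show that the bound on the rank cannot be improved. The
obstruction is the parity of the number of singular points.

\begin{proposition}
\label{sharp}
Let $k$ be a field, $A=k[t]_{(t)}$, and $r\geq 2$. The cokernel of
$$
(x_1^2-tx_0^2,\ x_0x_1,\ x_2,\ldots,x_r):\quad
\O\longrightarrow\O(2)^{\oplus 2}\oplus\O(1)^{\oplus(r-1)}
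$$
is a vector bundle of rank $r$ on $\PP^r_{k(t)}$ that does not extend to a
vector bundle on $\PP^r_A$.
\end{proposition}

\proof
We work on $X=\PP^r_k\times\PP^1_k$, with coordinates $(s:t)$ on the second
factor. Let $D\subset X$ be the fiber $t=0$, and let $\shF$ be the cokernel of
$$
(sx_1^2-tx_0^2,\ x_0x_1,\ x_2,\ldots,x_r):\quad
\O_X\longrightarrow\O_X(2,1)\oplus\O_X(2,0)\oplus\O_X(1,0)^{\oplus(r-1)}.
$$
The zero scheme of this section consists of two reduced rational points, one
with $t=0$ and one with $s=0$. In particular, $\shF$ is locally free of rank
$r$ on the generic fiber.

Suppose that the generic fiber extends to a vector bundle on $\PP^r_A$.
Spreading out and gluing, we obtain a coherent sheaf $\shF'$ on $X$ that is
locally free along $D$ and isomorphic to $\shF$ on $X-D$. Both sheaves have
homological dimension one, so each is the cokernel of an injective map of
vector bundles. The degeneracy scheme of such a map is defined by a Fitting
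ideal of the cokernel. It consists of two reduced rational points for $\shF$
and of one for $\shF'$, and thus has the expected codimension $r+1$. The
Thom--Porteous formula (\cite{Fulton 1998} Theorem 14.4) identifies its class
with $c_{r+1}$ of the cokernel. Hence
\begin{equation}
\label{count}
\deg c_{r+1}(\shF)=2\qquad\text{and}\qquad\deg c_{r+1}(\shF')=1.
\end{equation}

On the other hand, the localization sequence for coherent sheaves shows that
$$
[\shF']-[\shF]=\sum_i n_i[\O_D(i)]
$$
in $K_0(X)$, for certain integers $n_i$. Let $H$ and $B$ be the classes of
$\O_X(1,0)$ and $\O_X(0,1)$. Since $B^2=0$, we have
$$
c(\O_D(i))=\frac{1+iH}{1+iH-B}=1+\frac{B}{1+iH}.
$$
Consequently, the difference of the two numbers in (\ref{count}) is an integral
linear combination of the coefficients of $H^r$ in the power series
$$
\frac{(1+2H)^2(1+H)^{r-1}}{1+iH}.
$$
Modulo $2$, this series is $(1+H)^{r-1}$ for even $i$, and $(1+H)^{r-2}$ for
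odd $i$. In both cases it is a polynomial of degree $<r$. So the difference is
even, which contradicts (\ref{count}).
\qed

\medskip
The second theorem of the introduction follows. Line bundles extend because $X$
is regular, and the case $r>d$ is Theorem \ref{limits}. For $2\leq r\leq d$,
pull the bundle of Proposition \ref{sharp} back to the generic fiber of
$\PP^r_A\times_A\PP^{d-r}_A$. A locally free extension would restrict to one on
$\PP^r_A$, which is impossible. The same example, viewed on
$\PP^r\times\PP^{d-r}\times\mathbb{A}^1$, shows that the first theorem fails
over every field for all ranks with $2\leq r<\dim(X)$.

\begin{question}
The parity obstruction disappears after the base change $t\mapsto t^2$. Does a
vector bundle of rank $2\leq r\leq d$ always acquire a locally free limit after
a ramified extension of the valuation ring? The arguments above do not decide
this, even for $r=d=2$.
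\end{question}

\end{document}
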